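\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title{Existence and non-existence of minimizing intrinsic polyharmonic maps in critical dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the intrinsic energy $\int|\nabla^{m-1}du|^2$ in homotopy classes of maps $M^{2m}\to N$ between closed manifolds with $\pi_{2m}(N)=0$. For an analytic four-manifold $M$, we prove that minimizers exist in all classes and for all analytic targets if and only if the universal cover of $M$ has no Euclidean factor. For $m\geq3$ this existence statement is false on every analytic $M$ which is not a homology sphere. On domains without Euclidean factor, minimizers nevertheless exist for every $m$ if the target is locally homogeneous, or if its metric belongs to an open dense set. The main estimate is a nonlinear Poincar\'e inequality, obtained by applying the \L ojasiewicz inequality to the curvature tensor of $N$.
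\end{abstract}

\section{Introduction}
Let $(M,g)$ and $(N,h)$ be closed Riemannian manifolds. The \emph{intrinsic $m$-polyenergy} of a map $u:M\to N$ is
\begin{equation}
I_m(u)=\int_M|\nabla^{m-1}du|^2\,dM,
\end{equation}
where $\nabla$ is induced by the Levi-Civita connections of both manifolds. Its critical points are the \emph{intrinsic $m$-polyharmonic maps} of \cite{GS}. Thus $I_1$ is the Dirichlet energy and $I_2$ is the intrinsic Hessian energy.

We say that $M$ has a \emph{Euclidean factor} if its universal cover carries a nonzero parallel vector field. There is no such factor if, for example, $\pi_1(M)$ is finite, the Euler characteristic is nonzero, or the Ricci tensor is nondegenerate at one point. A \emph{flat plane} in $N$ is a totally geodesic isometric immersion $\R^2\to N$. Our two main results are as follows.

\begin{theorem}\label{thm:main}
Let $\dim M=2m\geq4$. Suppose that $M$ has no Euclidean factor, that $\pi_{2m}(N)=0$, and that one of the following holds:
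\begin{enumerate}
\item[(a)] $m=2$ and $(N,h)$ is real analytic;
\item[(b)] $N$ is locally homogeneous;
\item[(c)] $N$ contains no flat plane.
\end{enumerate}
Then every free homotopy class in $[M,N]$ contains a smooth intrinsic $m$-polyharmonic map which minimizes $I_m$ in that class.
\end{theorem}

On any $N$, condition (c) holds for an open dense set of smooth metrics (Remark \ref{rem:generic}). In (a), neither the assumption on $M$ nor the restriction to $m=2$ can be removed.

\begin{theorem}\label{thm:non}
Let $M$ be real analytic of dimension $2m$. Suppose that either
\begin{enumerate}
\item[(a)] $m=2$ and $M$ has a Euclidean factor, or
\item[(b)] $m\geq3$ and $M$ is not an integral homology sphere.
\end{enumerate}
Then there are a closed real analytic Riemannian manifold $N$ with $\pi_{2m}(N)=0$ and a class in $[M,N]$ on which the infimum of $I_m$ is zero and is not attained.
\end{theorem}

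\begin{corollary}
Let $M^{2m}$, $m\geq2$, be real analytic, and if $m\ge3$ assume that it is not an integral homology sphere. Then $I_m$ has a minimizer in every homotopy class of maps into every closed analytic $N$ with $\pi_{2m}(N)=0$ if and only if $m=2$ and $M$ has no Euclidean factor.
\end{corollary}

Some topological restriction is needed in Theorem \ref{thm:non}(b), since all maps from $S^{2m}$ to such an $N$ are null-homotopic.

For $m=1$, minimizers exist whenever $\pi_2(N)=0$, by the work of Lemaire \cite{Le}, Sacks--Uhlenbeck \cite{SaU} and Schoen--Yau \cite{SY}. For the extrinsic energies, which depend on an embedding of $N$ in a Euclidean space, the corresponding theorem is due to Wang \cite{Wa} for $m=2$ and to He, Jiang and Lin \cite{HJL} for all $m$. The intrinsic case is left open in \cite{HJL}, with a reference to the question of Eells and Lemaire \cite[Problem (8.8)]{EL} on existence in the critical dimension. The closest results for $I_2$ concern Euclidean domains. Moser \cite{Mo} constructed minimizers with prescribed boundary data, Scheven \cite{Sc} proved their optimal partial regularity, and Hornung and Moser \cite{HM} extended the existence theory to other exponents.

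On a closed domain there are no boundary data to control $du$. Nor does the compactness of $N$ help, as linear maps between flat tori show. We obtain the missing control from the curvature of the domain. In the next theorem $M$ has any dimension and no homotopy class is fixed.

\begin{theorem}\label{thm:poincare}
Suppose that $M$ has no Euclidean factor.
\begin{enumerate}
\item[(a)] If $N$ is real analytic, there are constants $C,q$ such that all $u\in C^\infty(M,N)$ satisfy
\begin{equation}\label{eq:poincare}
\|du\|_{L^2}\leq C\big(1+\|\nabla du\|_{L^2}\big)^q.
\end{equation}
\item[(b)] If $N$ is locally homogeneous or has no flat plane, then for each $m\ge2$ there are $C,q$ such that $\|du\|_{L^2}\leq C(1+I_m(u))^q$ for all $u\in C^\infty(M,N)$.
\end{enumerate}
\end{theorem}

Here is the idea behind (a). If $\nabla du$ stays bounded while $\lambda=\|du\|_{L^2}$ is large, the Gauss equation forces the curvature of $N$ along the image to have size $\lambda^{-2}$. Regard this curvature as a function on quadruples of tangent vectors. The Codazzi equation and the second Bianchi identity show that its gradient is almost as small. For an analytic function this contradicts the \L ojasiewicz inequality. Since Simon's work \cite{Si}, that inequality has usually been applied to the energy functional; we use only its finite-dimensional form.

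For $m\geq3$, a bound on $I_m$ allows $\nabla du$ to be large and nearly parallel. To prove Theorem \ref{thm:non}(b), we place arbitrarily large homothetic copies of $M$, with very small parallel second fundamental forms, in one compact analytic manifold.

We do not treat the functionals built from the tension field, in terms of which \cite{EL} is phrased. We also do not know whether Theorem \ref{thm:main}(a) holds for all smooth targets, and Theorem \ref{thm:non} does not exclude non-minimizing critical points.

Section \ref{sec:prelim} collects the standard facts that we need. Section \ref{sec:proof} proves Theorem \ref{thm:main}: the Poincar\'e inequality is in Subsection \ref{sub:poincare}, and the construction of smooth minimizers in Subsection \ref{sub:existence}. Section \ref{sec:non} proves Theorem \ref{thm:non}.

\medskip
\noindent\textbf{Convention:} $M$ and $N$ are connected, $n=\dim M$, and $M$ is scaled to have volume one. We write $\|\cdot\|$ for the $L^2(M)$ norm and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Analytic means real analytic. A map is totally geodesic if $\nabla du=0$.

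\section{Preliminaries}\label{sec:prelim}
If nonnegative numbers satisfy $c_j^2\leq Cc_{j-1}c_{j+1}$ for $0<j<J$, then
\begin{equation}\label{eq:convex}
c_j\leq C(J)\,c_0^{1-j/J}c_J^{j/J}.
\end{equation}
Integration by parts shows that this applies to $c_j=\|\nabla^jdu\|$. Hence
\begin{equation}\label{eq:interp}
\|\nabla^jdu\|\leq C\|du\|^{1-\frac j{m-1}}\|\nabla^{m-1}du\|^{\frac j{m-1}},\qquad 0\le j\leq m-1.
\end{equation}
In particular, for $m\geq2$ the zeros of $I_m$ are exactly the totally geodesic maps.

Now let $n=2m$. Define $W^{m,2}(M,N)$ by an isometric embedding of $N$ in a Euclidean space, with nearest point projection $\pi$, and let $D$ denote coordinate derivatives. By induction,
\begin{equation}\label{eq:ext}
\nabla^{j-1}du=D^ju+\sum a(x,u)(D^{i_1}u,\dots,D^{i_l}u),
\end{equation}
where the coefficients are smooth and multilinear, $l\geq1$, $1\leq i_s<j$ and $\sum i_s\leq j$. This triangular system expresses $D^ju$ in the same way through the intrinsic derivatives. Put $f_j=|\nabla^{j-1}du|$, so that $|df_j|\leq f_{j+1}$ by Kato's inequality. Let $\Omega$ be $M$, a fixed ball or a fixed annulus, and suppose $\|f_j\|_{L^2(\Omega)}\leq\delta$ for $1\le j\leq m$. The embeddings $W^{1,n/(j+1)}\subset L^{n/j}$, applied for $j=m-1,\dots,1$, and H\"older's inequality give
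\begin{equation}\label{eq:chain}
\|f_j\|_{L^{n/j}(\Omega)}\leq C\delta,\qquad \|D^ju\|_{L^{n/j}(\Omega)}\leq C(\delta+\delta^j).
\end{equation}

\begin{lemma}\label{lem:basic}
Let $n=2m$. A set of smooth maps on which $\|du\|$ and $I_m(u)$ are bounded is bounded in $W^{m,2}$. On $W^{m,2}(M,N)$, the functional $I_m$ is strongly continuous and sequentially weakly lower semicontinuous.
\end{lemma}
\begin{proof}
The bound follows from \eqref{eq:interp} and \eqref{eq:chain}. Continuity follows from \eqref{eq:ext} and the Sobolev embedding. Along a subsequence of a weakly convergent sequence, the sum in \eqref{eq:ext} with $j=m$ is bounded in $L^2$ and converges almost everywhere. Thus $\nabla^{m-1}du$ converges weakly in $L^2$.
\end{proof}

We use the following three known results.

\begin{theorem}[\cite{ScU,BPV}]\label{thm:density}
Let $n=2m$ and $u\in W^{m,2}(M,N)$. For small $\epsilon$, mollifying $u$ at scale $\epsilon$ and composing with $\pi$ defines $u^\epsilon\in C^\infty(M,N)$, and $u^\epsilon\to u$ in $W^{m,2}$.
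\end{theorem}

\begin{theorem}[White \cite{Wh}]\label{thm:white}
For each $K$ there is $\epsilon>0$ with the following property. Smooth maps $u,v:M\to N$ with $\|du\|_{L^n},\|dv\|_{L^n}\leq K$ and $\|u-v\|_{L^n}\leq\epsilon$ are homotopic on the $(n-1)$-skeleton of $M$.
\end{theorem}

\begin{theorem}[\L ojasiewicz \cite{Lo}]\label{thm:loj}
Near a zero of an analytic function $F$ there are $C$ and $\theta\in(0,1]$ such that $|F|\leq C|dF|^{1+\theta}$.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We first prove Theorem \ref{thm:poincare}, which bounds minimizing sequences. We then show that their weak limits are smooth and lie in the right homotopy class.

\subsection{A nonlinear Poincar\'e inequality}\label{sub:poincare}
In this subsection $n$ is arbitrary and $M$ has no Euclidean factor. Consider a sequence of smooth maps, whose index we suppress, such that
\begin{equation}\label{eq:seq}
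\lambda:=\|du\|\to\infty,\qquad\|\nabla du\|=o(\lambda).
\end{equation}
Set
\[
p=\lambda^{-1}du,\qquad\widehat\nabla=\lambda^{-1}\nabla,\qquad A=\widehat\nabla p,\qquad
\delta=\|A\|+\lambda^{-2}=\lambda^{-2}(1+\|\nabla du\|).
\]
Then $\delta=o(\lambda^{-1})$. Subscripts refer to a local orthonormal frame $e_i$ of $M$, and $R^M_{ijk}=R^M(e_i,e_j)e_k$.

\begin{lemma}\label{lem:S}
Along a subsequence, the tensors $\langle p_i,p_j\rangle$ converge in $L^1$ to a parallel tensor $S\ge0$ of trace one and rank at least two. Moreover,
\[
c_S:=\int_M\sum_{i,j,k}S(R^M_{ijk},R^M_{ijk})>0.
\]
\end{lemma}
\begin{proof}
The tensors are nonnegative, their traces have integral one, and their covariant derivatives tend to zero in $L^1$. Rellich's theorem gives a parallel limit of trace one. The bundle $L=(\ker S)^\perp$ is nonzero and parallel, so it is preserved by $R^M$. If $c_S=0$, or if $L$ has rank one, then $L$ is flat. Its lift to the universal cover then has a nonzero parallel section, contrary to our assumption.
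\end{proof}

Let $\chi=\chi_0(|p|^2)$, where $\chi_0$ is a smooth cut-off with values in $[0,1]$, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Then
\begin{equation}\label{eq:cut}
|\widehat\nabla\chi|\leq C|A|.
\end{equation}
Since $|p|^2\to1$ in $L^1$, we also have $\chi^2\langle p_i,p_j\rangle\to S$ in $L^1$. Put
\[
F_{ijkl}=\langle R^N(p_i,p_j)p_k,p_l\rangle,\qquad G_s=(\nabla^sR^N)(p,\dots,p)(p,p)p\quad(s\ge0).
\]
Thus $G_s$ is a section of $(T^*M)^{\otimes(s+3)}\otimes u^*TN$. The next two lemmas hold for every smooth $N$.

\begin{lemma}\label{lem:lower}
We have $\liminf\lambda^2\int_M\chi^2|F|>0$.
\end{lemma}
\begin{proof}
The Ricci identity for $du$ reads
\begin{equation}\label{eq:ricci}
R^N(p_i,p_j)p_k=\widehat\nabla_iA_{jk}-\widehat\nabla_jA_{ik}+\lambda^{-2}T_{ijk},\qquad T_{ijk}=p(R^M_{ijk}).
\end{equation}
Pair it with $\chi^2T_{ijk}$ and integrate by parts. Since $|\widehat\nabla(\chi^2T)|\leq C(|A|+\lambda^{-1})$, we obtain
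\[
\lambda^{-2}\int_M\chi^2|T|^2\leq C\int_M\chi^2|F|+C\delta^2+C\lambda^{-1}\delta.
\]
The last two terms are $o(\lambda^{-2})$, and $\int\chi^2|T|^2\to c_S$.
\end{proof}

\begin{lemma}\label{lem:upper}
For each $\epsilon>0$ we have $\|\chi G_0\|+\|\chi G_1\|\leq C_\epsilon\delta^{1-\epsilon}$.
\end{lemma}
\begin{proof}
On the support of $\chi$,
\[
|G_s|\leq C_s,\qquad|\widehat\nabla G_s-G_{s+1}|\leq C_s|A|.
\]
Put $b_s=\|\chi G_s\|$. By \eqref{eq:cut}, $|\widehat\nabla(\chi^2G_s)|\leq\chi^2|G_{s+1}|+C_s\chi|A|$. For $s\geq1$, integration by parts therefore gives
\[
b_s^2\leq\int_M\langle\chi^2G_s,\widehat\nabla G_{s-1}\rangle+C_s\delta b_s
\leq C_s(b_{s+1}+\delta)b_{s-1}+C_s\delta b_s.
\]
For $s=0$, the same calculation with \eqref{eq:ricci} gives
\[
b_0^2\leq C(b_1+\delta)\delta+C\delta b_0.
\]
Hence the numbers $c_0=\delta$ and $c_{s+1}=b_s+\delta$ satisfy $c_j^2\leq C_jc_{j-1}c_{j+1}$ and $c_j\leq C_j$. Apply \eqref{eq:convex} with $J>2/\epsilon$.
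\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poincare}]
\textbf{Step One}: analytic targets. On the total space of $(TN)^{\oplus4}$ consider the analytic function
\[
\mathcal F(v_1,v_2,v_3,v_4)=\langle R^N(v_1,v_2)v_3,v_4\rangle.
\]
It is linear in $v_1$, so it vanishes at its critical points. Theorem \ref{thm:loj} and compactness give $|\mathcal F|\leq C|d\mathcal F|^{1+\theta}$ on $\{\max|v_a|^2\leq3\}$, for one $\theta\in(0,1]$.

Evaluate this at $(p_i,p_j,p_k,p_l)$. By the symmetries of $R^N$, the vertical derivatives of $\mathcal F$ are bounded by $C|G_0|$. By the second Bianchi identity, the horizontal derivative in the direction $z\in TN$ is
\[
(\nabla_zR^N)(p_i,p_j,p_k,p_l)=-(\nabla_{p_i}R^N)(p_j,z,p_k,p_l)-(\nabla_{p_j}R^N)(z,p_i,p_k,p_l),
\]
which is bounded by $C|G_1||z|$. Thus, on the support of $\chi$,
\begin{equation}\label{eq:loj}
|F|\leq C(|G_0|+|G_1|)^{1+\theta}.
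\end{equation}
H\"older's inequality and Lemma \ref{lem:upper}, with $\epsilon$ small, yield
\[
\int_M\chi^2|F|\leq C\delta^{1+\theta/2}.
\]
Choose $q\ge1$ with $(2-1/q)(1+\theta/2)>2$. If \eqref{eq:poincare} failed for every $C$, there would be a sequence satisfying \eqref{eq:seq} and $\delta\leq\lambda^{-2+1/q}$. Then $\int\chi^2|F|=o(\lambda^{-2})$, contradicting Lemma \ref{lem:lower}.

\medskip\noindent\textbf{Step Two}: locally homogeneous targets. In suitable orthonormal bases, $\mathcal F$ restricts to the same polynomial on every fibre. Applying Theorem \ref{thm:loj} to this polynomial gives the stronger bound $|F|\leq C|G_0|^{1+\theta}$. In particular \eqref{eq:loj} holds, and Step One settles $m=2$.

If the assertion fails for some $m\geq3$, there is a sequence with $1+I_m(u)^{1/2}=o(\lambda)$. By \eqref{eq:interp} it satisfies \eqref{eq:seq} and $\|\nabla^2du\|=o(\lambda)$. Now \eqref{eq:ricci} gives $\|G_0\|\leq C\lambda^{-2}$. Hence $\int\chi^2|F|\leq C\lambda^{-2-2\theta}$, again contradicting Lemma \ref{lem:lower}.

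\medskip\noindent\textbf{Step Three}: targets without flat planes. By \eqref{eq:interp} it suffices to exclude \eqref{eq:seq}. The functions $|\langle p,p\rangle-S|+|A|^2$ tend to zero in $L^1$. By the weak type inequality for the maximal function, there are points $x$ such that their averages over all balls centred at $x$ tend to zero uniformly in the radius. Put
\[
v(y)=u(\exp_x(y/\lambda)),\qquad y\in T_xM\cong\R^n.
\]
The rescaled metrics converge smoothly on compact sets to the Euclidean metric. Along a subsequence, $\nabla dv\to0$ in $L^2_{loc}$, and $v^*h$ converges in $L^1_{loc}$ to a constant form $S_0$ of rank at least two.

By \eqref{eq:ext}, $D^2v$ is bounded in $L^1_{loc}$. We may thus assume that $v$ and $Dv$ converge almost everywhere. Since $|Dv|^2$ converges in $L^1_{loc}$, $Dv$ converges in $L^2_{loc}$. The limit $v_\infty$ satisfies $v_\infty^*h=S_0$, so it is Lipschitz. It solves $\nabla dv_\infty=0$ weakly, so it is smooth. Its restriction to a two-plane on which $S_0$ is positive definite is a flat plane in $N$, a contradiction.
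\end{proof}

\subsection{Existence of minimizers}\label{sub:existence}
Let $n=2m$. On Euclidean domains, weakly intrinsic polyharmonic maps are smooth by Gastel and Scheven \cite{GS}. Since our domain is curved, we include a proof for minimizers, by the classical hole-filling method.

\begin{lemma}\label{lem:reg}
Suppose that $u\in W^{m,2}(M,N)$ satisfies $I_m(u)\leq I_m(v)$ for all $v\in W^{m,2}(M,N)$ which agree with $u$ outside a sufficiently small ball. Then $u$ is smooth.
\end{lemma}
\begin{proof}
\textbf{Step One}: decay. In normal coordinates at any point, put
\[
e=\sum_{j=1}^m|x|^{2j-n}f_j^2,\qquad\Phi(r)=\int_{B_r}e\,dx,\qquad\delta^2=\int_{B_{2r}\setminus B_r}e\,dx.
\]
As $f_j\in L^{n/j}$, we have $\delta\to0$ when $r\to0$, uniformly in the centre. Take $r$ small and rescale it to $1$. By \eqref{eq:chain} and Fubini's theorem there is $\rho\in(1,2)$ with
\[
\sum_{j=1}^m\int_{\partial B_\rho}\big(|D^ju|^2+f_j^2\big)\leq C\delta^2.
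\]
If $c$ is the mean of $u$ on $\partial B_\rho$, the $i$-th normal derivative of $u-c$ has norm at most $C\delta$ in $H^{m-i}(\partial B_\rho)$, for $0\leq i<m$. The trace map
\[
H^{m+1/2}(B_\rho)\to\prod_{i=0}^{m-1}H^{m-i}(\partial B_\rho)
\]
has a bounded right inverse \cite[Chapter 1]{LM}. So there is $w$ with the same Cauchy data as $u$ and $\|w-c\|_{H^{m+1/2}}\leq C\delta$. Since $H^{m+1/2}(B_\rho)\subset C^0$, the map $w$ stays within $C\delta$ of $N$. Replacing $u$ by $\pi\circ w$ on $B_\rho$ gives, by minimality and \eqref{eq:ext},
\[
\int_{B_\rho}f_m^2\leq C\delta^2.
\]
For $1\le j<m$, integration of $\operatorname{div}(|x|^{2j-n}f_j^2x)$ gives Hardy's inequality
\[
\int_{B_\rho}|x|^{2j-n}f_j^2\leq C\int_{\partial B_\rho}f_j^2+C\int_{B_\rho}|x|^{2j+2-n}f_{j+1}^2.
\]
Thus $\Phi(r)$ is finite and $\Phi(r)\leq C\delta^2=C(\Phi(2r)-\Phi(r))$. Iteration gives $\Phi(r)\leq Cr^{2\beta}$ for some $\beta\in(0,\frac12)$. By \eqref{eq:chain} on the rescaled ball,
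\begin{equation}\label{eq:morrey}
\int_{B_r}U^n\leq Cr^{2\beta},\qquad U=1+\sum_{j=1}^m|D^ju|^{1/j},
\end{equation}
uniformly in the centre. In particular $u$ is H\"older continuous.

\medskip\noindent\textbf{Step Two}: higher integrability. We may now work in a chart of $N$. By \eqref{eq:ext}, the Euler--Lagrange equation has the form
\begin{equation}\label{eq:EL}
\int a(x,u)(D^mu,D^m\varphi)=\sum_{k=0}^m\int H_k\cdot D^k\varphi.
\end{equation}
Here $a$ is positive definite, and $H_k$ is a polynomial in $Du,\dots,D^mu$, with coefficients smooth in $(x,u)$, such that $|H_k|\leq CU^{n-k}$. The term $H_m$ does not involve $D^mu$.

We use Adams' theorem \cite{Ad}: if a compactly supported $f$ satisfies $\int_{B_r}|f|^s\leq Cr^{2\beta}$ on all balls, where $s\geq1$ and $0<ls<n-2\beta$, then its Riesz potential of order $l$ is in $L^q_{loc}$ whenever $1/q>1/s-l/(n-2\beta)$. For $k<m$, apply this after a cut-off to $H_k$, with $s=n/(n-k)$ and $l=m-k$. Since $1/s-l/n=1/2$, the corresponding term in \eqref{eq:EL} lies in $W^{-m,p}_{loc}$ for some $p>2$. Apply it also to $U^m$, with $s=2$ and $l=m-j$. It follows that for $1\le j<m$, $D^ju$ is integrable to a power greater than $n/j$. Hence $H_m\in L^p_{loc}$ for some $p>2$. The $L^p$ theory of elliptic systems in divergence form with continuous coefficients \cite{DK} gives $u\in W^{m,p}_{loc}$.

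\medskip\noindent\textbf{Step Three}: smoothness. Suppose $u\in W^{m,p}_{loc}$ with $\sigma=\frac12-\frac1p>0$, and let $1/p'>\max(1/p-\sigma/m,0)$. The Sobolev embedding gives $|D^ju|^{m/j}\in L^{p'}_{loc}$ for $j<m$. Thus $H_m\in L^{p'}_{loc}$ and $H_k\in L^{mp/(n-k)}_{loc}$. Since
\[
\frac{n-k}{mp}-\frac{m-k}n=\frac1p-\frac{m-k}m\,\sigma,
\]
the right side of \eqref{eq:EL} lies in $W^{-m,p'}_{loc}$, and so $u\in W^{m,p'}_{loc}$. Finitely many repetitions give all finite exponents. Then $H_m$ is H\"older continuous, and each $H_k$ with $k<m$ is locally the divergence of a H\"older continuous field. Schauder theory \cite[Chapter 6]{Mor} gives $u\in C^{m,\gamma}$, and inductively $u\in C^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $f:M\to N$, and let $\mathcal C$ be the set of smooth maps homotopic to $f$ on the $(n-1)$-skeleton. Let $u_k$ be a minimizing sequence for $I_m$ in $\mathcal C$. By Theorem \ref{thm:poincare} and Lemma \ref{lem:basic}, a subsequence converges weakly in $W^{m,2}$ to a map $u$ with $I_m(u)\leq\inf_{\mathcal C}I_m$. It is bounded in $W^{1,n}$ and converges in $L^n$. Theorems \ref{thm:density} and \ref{thm:white} therefore show that $u^\epsilon\in\mathcal C$ for small $\epsilon$.

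Suppose that $v\in W^{m,2}(M,N)$ equals $u$ outside a small ball. Then $v^\epsilon=u^\epsilon$ outside a slightly larger ball. The skeleton can be deformed off that ball, so $v^\epsilon\in\mathcal C$. Hence
\[
I_m(v)=\lim_{\epsilon\to0}I_m(v^\epsilon)\geq\inf_{\mathcal C}I_m\geq I_m(u).
\]
By Lemma \ref{lem:reg}, $u$ is smooth. So $u\in\mathcal C$, and $u$ minimizes $I_m$ there. Finally, when $\pi_n(N)=0$, a homotopy on the $(n-1)$-skeleton extends over the $n$-cells. Thus $\mathcal C$ is the homotopy class of $f$.
\end{proof}

\begin{remark}
The condition $\pi_{2m}(N)=0$ was used only at the end. Without it, we still obtain a smooth minimizer among all maps homotopic to $f$ on the $(2m-1)$-skeleton.
\end{remark}

\section{Proof of Theorem \ref{thm:non}}\label{sec:non}
By \eqref{eq:interp}, we need a homotopy class which contains maps of arbitrarily small energy but no totally geodesic map. We construct the maps inside an auxiliary manifold $P$, and embed $P$ in a target whose metric is generic away from $P$.

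\subsection{Targets containing a prescribed submanifold}
The first lemma is a relative version of the genericity results of Murphy--Wilhelm \cite{MW} and Lytchak--Petrunin \cite{LP}. The use of higher Jacobi operators is taken from \cite{LP}.

\begin{lemma}\label{lem:generic}
Let $N$ be a closed analytic manifold of dimension $d\geq2$, with a smooth metric $h_0$ and a smooth function $\varrho$. There is a finite-dimensional space $\mathcal B$ of analytic symmetric two-tensors with the following property. For almost every small $b\in\mathcal B$, no point of $\{\varrho\neq0\}$ lies on a totally geodesic flat surface of $h=h_0+\varrho b$, or on a totally geodesic submanifold of dimension strictly between $1$ and $d$.
\end{lemma}
\begin{proof}
Choose $\mathcal B$ to realize all $(4d+2)$-jets at each point, using polynomial tensors in an analytic embedding of $N$. Consider the tuples $(b,y,v,w,z)$ with $b$ small, $\varrho(y)\neq0$, and $v,w,z\in T_yN$ unit vectors for $h$ with $w,z\perp v$. They form a manifold of dimension $\dim\mathcal B+4d-5$. On it define
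\[
\phi_k=\langle(\nabla^kR)(v,\dots,v)(w,v)v,z\rangle,\qquad0\leq k\leq4d.
\]
Take a variation of $h$ whose leading term in normal coordinates at $y$ is
\[
\langle x,v\rangle^{k+2}(w^\flat\otimes z^\flat+z^\flat\otimes w^\flat).
\]
It leaves $\phi_0,\dots,\phi_{k-1}$ unchanged. By the coordinate formula for curvature, the variation of $\phi_k$ is a nonzero multiple of $1+\langle w,z\rangle^2$. Thus $(\phi_0,\dots,\phi_{4d})$ is a submersion. Its zero set has dimension less than $\dim\mathcal B$, so it projects to a null set in $\mathcal B$.

A submanifold of either kind would give a zero. Indeed, take $v,w$ tangent to it, with $z=w$ in the first case and $z$ normal in the second.
\end{proof}

\begin{remark}\label{rem:generic}
Taking $\varrho=1$ shows that metrics without flat planes are dense in the $C^\infty$ topology. They also form an open set, since by the Arzel\`a--Ascoli theorem flat planes for a convergent sequence of metrics subconverge to a flat plane.
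\end{remark}

We use the standard facts that on closed analytic manifolds smooth maps and sections can be approximated by analytic ones, and that coherent analytic sheaves are globally generated and have vanishing $H^1$ \cite{Ca,Gr}.

\begin{lemma}\label{lem:realize}
Let $P$ be a closed analytic Riemannian manifold and $W\to P$ an analytic Euclidean vector bundle with an analytic metric connection. Let $B$ be an analytic section of $S^2T^*P\otimes W$, and let $j:P\to Y$ be a continuous map to a closed manifold. For large $K$ there are an analytic metric on $N=Y\times S^K$ and an isometric embedding $P\subset N$, homotopic to $(j,\mathrm{const})$, such that:
\begin{enumerate}
\item[(i)] $W$, with its connection, is a parallel subbundle of the normal bundle, and the second fundamental form of $P$ is $B$;
\item[(ii)] every totally geodesic map $u:M\to N$ of rank at least two takes values in $P$ and satisfies $B(du,du)=0$.
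\end{enumerate}
\end{lemma}
\begin{proof}
For large $K$, general position gives an analytic embedding in the required homotopy class whose normal bundle splits as $W\oplus W'$. Give $W'$ an analytic metric and metric connection. On a tubular neighbourhood, with normal variable $\eta$, the metric
\begin{equation}\label{eq:tube}
h_P-2\langle B,\eta\rangle+|\nabla\eta|^2
\end{equation}
has property (i). This property depends only on its one-jet along $P$.

Let $\mathcal I$ be the ideal sheaf of $P$. Since $H^1(N,\mathcal I^2\otimes S^2T^*N)=0$, the one-jet extends to a global analytic symmetric tensor. Let $\varrho$ be the sum of the squares of finitely many global generators of $\mathcal I$. Adding a large multiple of $\varrho$ times an analytic metric makes the tensor positive definite and preserves the one-jet. Now apply Lemma \ref{lem:generic} with this $\varrho$.

A totally geodesic map has constant rank, and locally its image is a totally geodesic submanifold. Since $\dim N>\dim M$, a map as in (ii) takes values in $\{\varrho=0\}=P$. The normal component of $\nabla du=0$ is then $B(du,du)=0$.
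\end{proof}

We need two topological observations. First, a totally geodesic map $M\to N$ of rank at most one is zero on cohomology in degrees at least two. Indeed, its image is a finite union of arcs or a point, so it can be pushed into the one-skeleton of $N$. Second, for a prime $q$ and $1\le i<2m$ there is a closed manifold $Y(q,i)$ with a $(2m+1)$-connected map to $K(\Z_q,i)$. One takes the boundary of a regular neighbourhood of a finite skeleton in a Euclidean space of large dimension. Thus $\pi_{2m}(Y(q,i))=0$, and $[X,Y(q,i)]=H^i(X;\Z_q)$ for complexes $X$ of dimension at most $2m$.

\subsection{Four-manifolds with a Euclidean factor}
\begin{proof}[Proof of Theorem \ref{thm:non}(a)]
\textbf{Step One}: a finite Galois cover $\widehat M\to M$, with group $G$, carries a nonzero parallel one-form $\xi$. If the holonomy group of $M$ is compact, its image acting on the Euclidean de Rham factor is compact and countable, hence finite, and the claim follows. Wilking \cite{Wi} proved that a closed $n$-manifold with noncompact holonomy is finitely covered by a torus bundle over a manifold of dimension at most $n-4$. For $n=4$ this cover has abelian fundamental group. An abelian group of Euclidean isometries acting cocompactly consists of translations, since the set of minimal displacement of each element is an invariant affine subspace. So the claim holds in all cases.

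\medskip\noindent\textbf{Step Two}: the maps. Let $T=\R^2/\Z^2$ and $\beta=ds_2-\sqrt2\,ds_1$. By Dirichlet's approximation theorem there are $\lambda_k\to\infty$ and nonzero integral classes within $o(1)$ of $\lambda_k([\xi],\sqrt2[\xi])\in H^1(\widehat M;\R^2)$. Divide each class, and the corresponding $\lambda_k$, by a power of two so that the class is nonzero modulo two. Harmonic representatives give maps $\theta_k:\widehat M\to T$ with
\begin{equation}\label{eq:theta}
\nabla d\theta_k\to0,\qquad\theta_k^*\beta\to0\qquad\text{uniformly}.
\end{equation}
After passing to a subsequence, there is $\rho:T\to Y(2,1)$ such that the maps $\rho\circ\theta_k$ are mutually homotopic and essential. By Poincar\'e duality there is also an essential map $f:\widehat M\to Y(2,3)$.

Let $E$ be a closed $4$-connected manifold with a free $G$-action, such as a suitable complex Stiefel manifold. Obstruction theory gives an equivariant map $e:\widehat M\to E$. Let $G$ act on tuples indexed by $G$ through $(\gamma q)_\sigma=q_{\sigma\gamma}$, and put
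\[
\widehat P=\widehat M\times T^G,\qquad\widehat Y=E\times\big(Y(2,1)\times Y(2,3)\big)^G,\qquad P=\widehat P/G,\qquad Y=\widehat Y/G.
\]
The equivariant map
\[
\big(x,(q_\sigma)_\sigma\big)\mapsto\big(e(x),(\rho(q_\sigma),f(\sigma x))_\sigma\big)
\]
induces $j:P\to Y$. Apply Lemma \ref{lem:realize} with the product metric, the trivial line bundle, and $B=\sum_\sigma\beta_\sigma\otimes\beta_\sigma$. The resulting $N$ has $\pi_4(N)=0$.

The equivariant maps $\widehat u_k(x)=(x,(\theta_k(\sigma x))_\sigma)$ induce maps $u_k:M\to P\subset N$. The homotopies between the $\rho\circ\theta_k$ show that these lie in one class $\alpha\in[M,N]$. By \eqref{eq:theta}, both the tangential part of $\nabla du_k$ and its normal part $B(du_k,du_k)$ tend to zero. Hence $I_2(u_k)\to0$.

\medskip\noindent\textbf{Step Three}: suppose that $u\in\alpha$ is totally geodesic. Lifting a homotopy from $u_1$ to $u$ gives a lift $\widehat u:\widehat M\to\widehat Y\times S^K$ homotopic to $\widehat u_1$. It is nonzero on $H^3(\,\cdot\,;\Z_2)$, so its rank is at least two. By Lemma \ref{lem:realize}, it takes values in $\widehat P$, and each of its components $\theta:\widehat M\to T$ satisfies $\theta^*\beta=0$. As $\ker\beta\cap\Z^2=0$, these components are null-homotopic. Then so are the $Y(2,1)$-components of $\widehat u$. Those of $\widehat u_1$ are essential, a contradiction.
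\end{proof}

\subsection{Large copies of the domain in a compact manifold}
The following lemma is the main step for $m\geq3$.

\begin{lemma}\label{lem:foliation}
Let $M$ be closed and analytic, and let $\ell\geq3$ be an integer. There are a closed analytic Riemannian manifold $P$, analytic maps $x:P\to M$ and $t:P\to[-1,1]$, and an analytic foliation of $P$ on whose leaves $t$ is constant, such that:
\begin{enumerate}
\item[(i)] there is a continuous family of sections $s_t:M\to P$ of $x$, $0<t\leq1$, where $s_t$ parametrizes a leaf at level $t$ with induced metric $t^{-2\ell}g$;
\item[(ii)] $x$ is constant on each leaf at level $0$;
\item[(iii)] the second fundamental form of the leaves is $t^{2\ell-1}$ times an analytic tensor on $P$.
\end{enumerate}
\end{lemma}

Dilating an isometric embedding of $M$ and projecting it to a flat torus gives only the order $t^\ell$ in (iii). We gain the remaining factor by replacing the torus with a nilmanifold. Compact leaves of unbounded size go back to the examples of Sullivan and Thurston \cite{Su}. The auxiliary variable $\tau$ below was suggested by the spectral parameter in the twistor description of self-dual fields \cite{War}.

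\begin{proof}
Embed $M$ analytically in some $\R^k$. Using \eqref{eq:tube} with $B=0$, extend $g$ to an analytic metric $g_{ij}$ on a tubular neighbourhood $\Omega\subset\R^k$ in which $M$ is totally geodesic. Write $\kappa=t^\ell$ and $\kappa'=\ell t^{\ell-1}$.

\medskip\noindent\textbf{Step One}: a nilpotent Lie algebra. Put
\[
\mathcal U=(\R^k)^3,\qquad E=\R^k\oplus\R^k,\qquad\mathcal W=\bigoplus_{r=1}^3S^rE\otimes\R[\tau]_{\leq\ell r},
\]
where the subscript bounds the degree in $\tau$. Products of degree greater than three in $E$ are set equal to zero. For $v=(v_1,v_2,v_3)\in\mathcal U$ let
\[
\omega(v)=(v_1-\tau^\ell v_3,\ v_2-\tau v_3)\in E\otimes\R[\tau].
\]
The multiplications by the $\omega(v)$ are commuting nilpotent operators on $\mathcal W$. Hence $\g=\mathcal U\oplus\mathcal W$, with
\[
[(v,f),(v',f')]=\big(0,\ \omega(v)f'-\omega(v')f\big),
\]
is a nilpotent Lie algebra with rational structure constants. It does not depend on $t$. For $e\in\R^k$ define
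\[
c_t(e)=\Big(\frac{t^\ell-\tau^\ell}{t-\tau}\,e,\ e\Big)\in\mathcal W,\qquad X_t(e)=\big((t^\ell e,te,e),\ c_t(e)\big)\in\g.
\]
Since $\omega(t^\ell e,te,e)=(t-\tau)c_t(e)$,
\begin{equation}\label{eq:bracket}
[X_t(e),(v,f)]=\Big(0,\ c_t(e)\big((t-\tau)f-\omega(v)\big)\Big).
\end{equation}
In particular $[X_t(e),X_t(e')]=0$.

Write $f_r$ for the component of $f$ of degree $r$ in $E$, and define $\Lambda:\g\to E\oplus S^2E\oplus S^3E$, depending on $t$, by
\[
\Lambda(v,f)=\big(\omega(v)-f_2+\partial_\tau f_3\big)\big|_{\tau=t}.
\]
Let $\bar c(e)=(\kappa'e,e)\in E$. From \eqref{eq:bracket} and the definitions,
\begin{equation}\label{eq:Lambda}
\Lambda[X_t(e),V]=\bar c(e)\,\Lambda V\quad(V\in\g),\qquad\Lambda X_t(e)=0,\qquad\Lambda\,\partial_tX_t(e)=\bar c(e).
\end{equation}

Polynomials $b$ on $E$ pair with symmetric tensors by $\langle b,e_1\cdots e_r\rangle=\partial_{e_1}\cdots\partial_{e_r}b(0)$. Denote the standard coordinates on $E$ by $(\zeta,y)$, and put $z=\zeta-\kappa'y$. From now on we use $(z,y)$ as coordinates. Then multiplication by $\bar c(e_i)$ is dual to $\partial/\partial y^i$ on polynomials of degree at most three.

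\medskip\noindent\textbf{Step Two}: the foliation and its metric. By Mal'cev's theorem \cite[Chapter II]{Ra}, the simply connected group $\mathcal G$ with Lie algebra $\g$ has a cocompact lattice $\Gamma$ compatible with the rational structure. The coordinate $v_1$ induces a fibration $x$ of $\Gamma\backslash\mathcal G$ over a $k$-torus. After scaling the embedding of $M$, we regard $\Omega$ as a subset of this torus. Set
\[
Z=x^{-1}(\Omega)\times(\R/2\pi\Z),\qquad P=x^{-1}(M)\times(\R/2\pi\Z),\qquad t=\sin s,
\]
where $s$ is the last coordinate. Elements of $\g$ define left-invariant vector fields. The fields $X_i=X_t(e_i)$ on $Z$ are linearly independent, commute, and satisfy $X_it=0$ and $X_ix^j=\kappa\delta_i^j$.

Let $\beta=\beta_i\,dx^i$ be a one-form on $\Omega$, analytic in $(x,t)$, whose coefficients are polynomials on $E$ with terms of degrees two and three only. It will be chosen in Step Three. Define one-forms on $Z$ by
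\[
\alpha_i(V)=g_{ij}(x)v_3^j+\langle\beta_i,\Lambda V\rangle\quad\text{for }V=(v,f)\in\g,\qquad\alpha_i(\partial_s)=0.
\]
By \eqref{eq:Lambda}, $\alpha_i(X_j)=g_{ij}$. Give $Z$ the metric $g^{ij}\alpha_i\alpha_j$ plus an analytic metric on $TZ/\operatorname{span}(X_i)$. Then $\alpha_i$ is the metric dual of $X_i$.

Let $\II$ be the second fundamental form of the leaves tangent to the $X_i$. Their Christoffel symbols in this frame are $\kappa\Gamma_{ij}^l$, where $\Gamma_{ij}^l$ are those of $g$. The Koszul formula gives, for any vector field $V$,
\begin{align*}
2\langle\II(X_i,X_j),V\rangle={}&X_i\alpha_j(V)+X_j\alpha_i(V)-2\kappa\Gamma_{ij}^l\alpha_l(V)-Vg_{ij}\\
&-\alpha_j([X_i,V])-\alpha_i([X_j,V]).
\end{align*}
For $V=\partial_s$ this vanishes. Indeed, $\partial_tX_i$ has zero $v_3$-component, its image under $\Lambda$ has degree one, and $\beta$ has no linear terms. For $V\in\g$ with $v_3=0$, we have $Vg_{ij}=\langle\zeta^l\partial_lg_{ij},\Lambda V\rangle$. So \eqref{eq:Lambda} gives
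\begin{equation}\label{eq:II}
2\langle\II(X_i,X_j),V\rangle=\big\langle\mathcal D_i\beta_j+\mathcal D_j\beta_i-\zeta^l\partial_lg_{ij},\ \Lambda V\big\rangle,\qquad
\mathcal D_i=\kappa\nabla_i-\frac\partial{\partial y^i}.
\end{equation}
Here $\nabla$ is the Levi-Civita connection of $(\Omega,g)$, acting with $z,y,t$ fixed. These vectors $V$, together with $\partial_s$ and the $X_i$, span $TZ$.

\medskip\noindent\textbf{Step Three}: the choice of $\beta$. For $x'\in\Omega$ and $z\in\R^k$ there are vector fields $K_{x',z}$ and $\rho_{x'}$ near $x'$, depending analytically on $x'$, with $K$ linear in $z$, such that
\begin{equation}\label{eq:fields}
\begin{aligned}
K_{x',z}(x')&=z,&\mathcal L_Kg&=O(|x-x'|^2),\\
\rho_{x'}(x)&=x-x'+O(|x-x'|^2),\qquad&\mathcal L_\rho g&=2g+O(|x-x'|^2).
\end{aligned}
\end{equation}
For $\rho$, take the Euler field of normal coordinates at $x'$. For $K$, start with the constant field in these coordinates, for which $\mathcal L_Kg=O(|x-x'|)$. The linear term is removed by adding a unique quadratic field. This is possible because $Q_{l,ij}\mapsto Q_{j,il}+Q_{i,jl}$ is an isomorphism on tensors with one symmetric pair of indices, as in the formula for Christoffel symbols.

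For $t\neq0$ small put $x'=x+\kappa y$, and let $\widetilde\beta$ be the one-form dual to
\[
-\frac1\kappa\Big(K_{x',z}(x)-\frac{\kappa'}\kappa\rho_{x'}(x)-\zeta\Big).
\]
We have $\mathcal D_ix'=0$, $\mathcal D_iz=0$ and $\partial\zeta/\partial y^i=\kappa'e_i$, where $x'$ and $z$ are regarded as parameters of the fields. Therefore
\begin{equation}\label{eq:cancel}
\mathcal D_i\widetilde\beta_j+\mathcal D_j\widetilde\beta_i-\zeta^l\partial_lg_{ij}
=-(\mathcal L_Kg)_{ij}+\frac{\kappa'}\kappa(\mathcal L_\rho g-2g)_{ij}=O(\kappa^2+|\kappa\kappa'|),
\end{equation}
uniformly for $x$ near $M$ and bounded $(z,y)$. Taylor expansion in $\kappa y$ gives
\begin{align*}
K_{x',z}(x)&=z+\kappa K_1+\kappa^2K_2+O(\kappa^3),\\
\rho_{x'}(x)&=-\kappa y+\kappa^2\rho_2+\kappa^3\rho_3+O(\kappa^4).
\end{align*}
Here $K_r$ and $\rho_r$ are analytic in $x$ and homogeneous of degree $r$ in $y$, and $K_r$ is linear in $z$. For all $t$, define $\beta$ to be dual to
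\[
-K_1-\kappa K_2+\kappa'(\rho_2+\kappa\rho_3).
\]
It has the form required in Step Two. Since $\zeta=z+\kappa'y$, the singular terms of $\widetilde\beta$ cancel, and $\widetilde\beta-\beta=O(\kappa^2)$ together with its derivatives in $x$ and $y$. Thus the estimate in \eqref{eq:cancel} holds for $\beta$ as well. The expression to be estimated is now a polynomial of degree at most three, so its coefficients obey the same bound. By \eqref{eq:II},
\begin{equation}\label{eq:small}
|\II|\leq C|t|^{2\ell-1}\qquad\text{along }P.
\end{equation}

\medskip\noindent\textbf{Step Four}: restriction to $P$. The vectors $X_t(e)$ with $e\in T_xM$ define an analytic foliation of $P$. For $t\neq0$ its leaves are totally geodesic in the leaves of $Z$, because $M$ is totally geodesic in $\Omega$. Their second fundamental form in $P$ therefore satisfies \eqref{eq:small}. It is analytic, so it is divisible by $(\sin s)^{2\ell-1}$. This proves (iii), and (ii) follows from $X_ix^j=\kappa\delta_i^j$. Finally, put
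\[
s_t(x)=\big(\Gamma\exp(t^{-\ell}X_t(x)),\ \arcsin t\big),\qquad x\in M\subset\R^k.
\]
This is a section. Since the $X_t(e)$ commute, $ds_t(e)=t^{-\ell}X_t(e)$, which proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}(b)]
Take $P$ from Lemma \ref{lem:foliation}. Let $L\subset TP$ be the tangent bundle of the leaves and $\nu=L^\perp$, both with the connections induced by $P$. Write the second fundamental form of the leaves as $aw_0$, where $w_0:S^2L\to\nu$ and $a=Ct^{2\ell-1}$. We take $C$ so large that $|w_0|\leq\frac12$.

\medskip\noindent\textbf{Step One}: making the second fundamental form parallel. Put
\[
W_1=S^2L,\qquad w_1=(1-w_0^*w_0)^{1/2},\qquad w=(w_0,w_1):S^2L\to\nu\oplus W_1.
\]
Then $w$ is an analytic isometric injection and $w_1$ is invertible. Choose an analytic metric connection $\nabla'$ on $\nu\oplus W_1$ for which $w$ is parallel. We remain free to add a one-form $\sigma$ with values in the skew endomorphisms of $(\operatorname{im}w)^\perp$. The projection $\Pi:(\operatorname{im}w)^\perp\to\nu$ is an isomorphism, because $w_1$ is invertible. Adding $\sigma$ changes the $\nu$-block of $\nabla'$ by $\Pi\sigma\Pi^*$, which is an arbitrary skew form. So we may arrange that this block is the given connection of $\nu$.

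Give $W_1$ the connection defined by the other diagonal block of $\nabla'$. For $X,X'\in L$ and $V,V'\in\nu$, define a symmetric form $B_1$ by
\[
B_1(X,X')=aw_1(X,X'),\qquad B_1(X,V)=(\nabla'_XV)^{W_1},\qquad B_1(V,V')=0.
\]
Let $B_2(X+V,X'+V')=\langle V,V'\rangle$, with values in the trivial line bundle. Put $W=W_1\oplus\R$ and $B=(B_1,B_2)$.

Since $M$ is not an integral homology sphere, Poincar\'e duality gives a prime $q$ and an integer $2\leq i<2m$ with $H^i(M;\Z_q)\neq0$. (If $M$ is nonorientable, take $q=2$ and $i=2m-1$.) Let $f:M\to Y(q,i)$ represent a nonzero class. Apply Lemma \ref{lem:realize} with $j=f\circ x$. We obtain a closed analytic $N\supset P$ with $\pi_{2m}(N)=0$.

By the Gauss and Weingarten formulas, the second fundamental form of a leaf in $N$ is $aw$. Its normal connection preserves $\nu\oplus W_1$ and equals $\nabla'$ there. In particular $w$ is parallel along each leaf.

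\medskip\noindent\textbf{Step Two}: the infimum is zero. Let $u_t:M\to N$ be $s_t$ followed by the inclusion. All $u_t$ lie in the class $\alpha$ of $(f,\mathrm{const})$. Along a leaf, the Levi-Civita connection of $N$ preserves $L\oplus\operatorname{im}w\cong L\oplus S^2L$. On this bundle it is the Levi-Civita connection of the leaf plus $a$ times a parallel tensor of fixed norm, and $a$ is constant. Hence the inclusion $\iota$ of the leaf satisfies $|\nabla^jd\iota|\leq C_j|a|^j$. Returning to the metric $g$,
\begin{equation}\label{eq:rates}
|\nabla^jdu_t|\leq C_j\,t^{-\ell(j+1)}\,t^{j(2\ell-1)}=C_j\,t^{j(\ell-1)-\ell}.
\end{equation}
For $j=m-1\geq2$ the exponent is at least $\ell-2>0$. So $I_m(u_t)\to0$ as $t\to0$.

\medskip\noindent\textbf{Step Three}: suppose that $u\in\alpha$ is totally geodesic. It is nonzero on $H^i(\,\cdot\,;\Z_q)$, so it has rank at least two. By Lemma \ref{lem:realize} it takes values in $P$, and $B(du,du)=0$. The vanishing of $B_2(du,du)$ means that $u$ lies in a single leaf. If $t\neq0$ on this leaf, then $aw_1(du,du)=0$ forces $du=0$. If $t=0$, then $x\circ u$ is constant by Lemma \ref{lem:foliation}(ii). In both cases $f\circ x\circ u$ is constant. But it is homotopic to $f$, a contradiction.
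\end{proof}

\begin{remark}
The maps $u_t$ satisfy $\|du_t\|=\sqrt n\,t^{-\ell}$ and, by \eqref{eq:rates}, $\|\nabla du_t\|\leq Ct^{-1}$. For this target \eqref{eq:poincare} therefore requires $q\geq\ell$. Since $\ell$ is arbitrary, no single exponent in Theorem \ref{thm:poincare}(a) works for all analytic targets.
\end{remark}

\end{document}
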